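\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact many-body theory of a phase tunable Josephson junction and its spontaneous mass current in a spin-orbit coupled Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Josephson junction (JJ) whose ground state phase can be set at will is a basic element for atomtronics. Mean-field numerics has predicted such a junction in a one-dimensional spin-orbit coupled Fermi gas with a magnetic barrier, although quantum fluctuations destroy long-range order in this geometry. Here we derive the junction from the full many-body Hamiltonian. For any even number of atoms $N\geq4$, in the dilute limit and below a threshold Raman coupling, we prove that the junction phase is exactly linear in the barrier area and takes every value. Its slope is an explicit two-body quantity. In a ring we obtain the whole current-phase relation, show that a spontaneous current flows whenever the phase is not a multiple of $\pi$, and find the barrier that maximizes it. For weak barriers and a nondegenerate ground state, the same phase formula holds at any density and interaction strength and in any dimension.
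\end{abstract}

\maketitle

Josephson junctions (JJs) and persistent currents are building blocks of atomtronic circuits \cite{Polo}. When time reversal and inversion symmetries are both broken, the energy of a JJ can be lowest at a phase $\varphi_0$ other than $0$ or $\pi$ \cite{Buzdin}. Such junctions have been made from nanowires and used as phase batteries \cite{Szombati,Strambini}. Their theory relates $\varphi_0$ to the magnetoelectric response \cite{Konschelle} and now covers arbitrary disorder \cite{Darvishi}. A thermodynamic relation of the same kind holds for the pair momentum of a bulk superconductor \cite{Shinada}. These junction theories, however, treat the pairing field as classical.

In cold Fermi gases, Raman lasers generate spin-orbit coupling \cite{Wang,Cheuk}, and a detuning gives a bound pair a finite momentum \cite{Dong}. Jiang, Xu, and Zhang \cite{JXZ} proposed that a local detuning, or magnetic barrier, acts as a phase tunable JJ and drives a spontaneous current in a ring. Their evidence is a numerical solution of the 1D Bogoliubov--de Gennes equations. Without Raman coupling the 1D gas is integrable \cite{Gaudin,Yang}, and at low density it is a gas of impenetrable pairs \cite{Tokatly,Fuchs}. The Raman coupling and the barrier both break integrability. It has therefore remained open whether the junction survives quantum fluctuations, and what law fixes its phase and current.

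In this article, we answer both questions in two regimes, with no mean-field approximation. For a dilute gas in a harmonic or ring trap, we determine the low-lying spectrum for arbitrarily large $\varphi_0$. The main step is an inequality showing that the pairs still repel each other in the presence of Raman coupling. For a weak barrier, we obtain the phase and current at any density. We know of no earlier derivation of a fully tunable JJ from an interacting many-fermion Hamiltonian that includes all pairing fluctuations.

\emph{Model}: We set $\hbar=m=1$ and consider $N=2M$ spin-$1/2$ fermions with
\begin{align}
H=&\sum_i\Big[\tfrac12\Big(p_i+\frac{\Phi}{2L}+k\sigma_z^i\Big)^2-\Omega\sigma_x^i+V(x_i)\sigma_z^i\nonumber\\
&\qquad+U(x_i)\Big]-g\sum_{i<j}\delta(x_i-x_j).\label{H}
\end{align}
Here $k>0$ is the recoil momentum, $\Omega$ the Raman coupling, $g=2\kappa>0$ the attraction, $V$ the magnetic barrier, and $U$ a spin-independent potential. At $\Phi=0$ this is, up to a constant, the Hamiltonian underlying Ref.~\cite{JXZ}. On a ring of circumference $L$, $\Phi$ is the phase bias applied to a pair, and the mass current is $J=2\,\partial E/\partial\Phi$.

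We write
\begin{equation}
V(x)=v(x/L)/L,\qquad U(x)=u(x/L)/L^2 .
\end{equation}
On the ring, $v$ and $u$ are any bounded piecewise continuous functions of period one. In the harmonic trap, $x$ runs over the line, $\Phi=0$, $u(s)=\omega^2s^2/2$, and $v$ is also integrable. The dilute limit is $L\to\infty$ at fixed $N,g,k,\Omega,v,u$. It preserves the area and the relative width of the barrier.

Two atoms with center $X$, separation $r$, and relative momentum $p$ have, apart from $U$, the Hamiltonian
\begin{align}
H_{\rm pair}&=\tfrac14K^2+\tfrac12kKS+h+B,\\
h&=p^2+k^2+kp(\sigma_z^1-\sigma_z^2)-\Omega(\sigma_x^1+\sigma_x^2)-g\delta(r).\nonumber
\end{align}
Here $K=-i\partial_X+\Phi/L$, $S=\sigma_z^1+\sigma_z^2$, and $B=V(X+r/2)\sigma_z^1+V(X-r/2)\sigma_z^2$. For small $\Omega$, $h$ has an isolated nondegenerate ground state $\beta(r)$ with energy $e=-\kappa^2+O(\Omega)$. Let $P$ project on $\beta$, and let $\bar P=1-P$.

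The time reversal $\mathcal T$, which is complex conjugation times $\prod_i\sigma_x^i$, commutes with $h$ and reverses each $\sigma_z^i$. Hence $\beta^\dagger(r)\sigma_z^i\beta(r)=0$ at every $r$, and
\begin{equation}
PSP=PBP=0.\label{sym}
\end{equation}
The junction is governed by the number
\begin{equation}
\nu=k^2\langle S\beta,(h-e)^{-1}S\beta\rangle .\label{nu}
\end{equation}

To evaluate $\nu$, add $\epsilon S$ to $h$, which shifts $e$ by $-\nu\epsilon^2/k^2+O(\epsilon^4)$. The interaction acts only on the spin singlet. Eliminating the three triplet amplitudes, as Dong \textit{et al.} did in 3D \cite{Dong}, gives
\begin{equation}
\frac1g=\int\frac{dp}{2\pi}\Big[z-\frac{4k^2p^2}{z}\,\frac{z^2-4\epsilon^2}{z^2-4\epsilon^2-4\Omega^2}\Big]^{-1}
\end{equation}
with $z=p^2+k^2-e$. Differentiating with respect to $\epsilon^2$ at $\epsilon=0$, we find
\begin{equation}
\nu=\frac{64k^4\Omega^2\int dp\,p^2z^{-3}\Lambda^{-2}}{\int dp\,[(z^2-4\Omega^2)^2+4k^2p^2(z^2+4\Omega^2)](z\Lambda)^{-2}},\label{nuex}
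\end{equation}
where $\Lambda=z^2-4\Omega^2-4k^2p^2$. Thus $0<\nu<1$ for small $\Omega\neq0$. To leading order in $\Omega$, $\nu\simeq21k^4\Omega^2/8\kappa^8$ for $k\ll\kappa$, and $\nu\simeq\Omega^2/k^4$ for $k\gg\kappa$.

\emph{Phase tunable Josephson junction}: Our main result is the following.

\textbf{Theorem 1.} \textit{For every even $N\geq4$ and all $g,k>0$ there is a threshold $\Omega_*>0$, independent of $L$, $v$, $u$, and $\Phi$, with the following property. Let $0<\Omega<\Omega_*$, and let $E_j$ be the $j$th eigenvalue of $H$ in either trap. As $L\to\infty$, $L^2(E_j-Me)$ converges to the $j$th eigenvalue of $M$ impenetrable bosons with the one-body Hamiltonian}
\begin{gather}
\mathfrak h=\frac{1-\nu}{4}\big[-i\partial_s+\Phi-A(s)\big]^2+W(s),\label{heff}\\
A=\frac{2\nu}{1-\nu}\frac{v}{k},\qquad W=2u-\frac{\nu}{1-\nu}\frac{v^2}{k^2}.\nonumber
\end{gather}
\textit{Along subsequences, the eigenstates converge to the antisymmetrized product of $M$ bound states $\beta$ and an eigenfunction $\psi(s_1,\dots,s_M)$ of this Bose gas, where $s_a=X_a/L$.}

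The proof is given after its consequences. For the pairs, the magnetic barrier is a vector potential $A$ together with a potential well. In the harmonic trap, $A$ can be gauged away, and the ground state is
\begin{equation}
\psi=|\psi|\exp\Big[i\sum_a\int_{-\infty}^{s_a}A(s)\,ds\Big].
\end{equation}
The pair phase is therefore constant on each side of the barrier and changes across it by $\varphi_0=\int A\,ds$. On the ring, the limiting spectrum depends on $\Phi$ only through $\theta=\Phi-\varphi_0$. With units restored,
\begin{equation}
\varphi_0=\frac{2m}{\hbar^2k}\,\frac{\nu}{1-\nu}\int V(x)\,dx .\label{phi0}
\end{equation}

The phase depends only on the area of the barrier. It is independent of the barrier shape, the potential $U$, and the atom number. Since $\Omega_*$ does not depend on $v$, Eq.~(\ref{phi0}) is not restricted to small phases. Raising the barrier sweeps $\varphi_0$ linearly around the circle any number of times.

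\emph{Spontaneous mass current}: Impenetrable bosons with twist $\theta$ map to free fermions with twist $\theta+(M-1)\pi$ \cite{Girardeau}, as in Ref.~\cite{Cominotti}. Let $\Delta(\lambda)$ be the trace of the transfer matrix of $-\frac{1-\nu}{4}\partial_s^2+W$ over one period, at energy $\lambda$. For $\theta\notin\pi\mathbb Z$ the fermion levels $\lambda_1<\lambda_2<\cdots$ are the zeros, all simple, of the entire function
\begin{equation}
\Delta_\theta(\lambda)=\Delta(\lambda)+2(-1)^M\cos\theta,
\end{equation}
which has order $1/2$ \cite{Hill}. The limiting ground state energy is $\mathcal E(\theta)=\sum_{j\leq M}\lambda_j$.

The function $E_1(\Phi)-N\Phi^2/8L^2$ is concave, being a minimum of affine functions. Convergence of the energy thus implies convergence of its derivative. For $\theta\notin\pi\mathbb Z$ we obtain the current-phase relation
\begin{equation}
\lim_{L\to\infty}L^2J=\mathcal J(\theta)=4(-1)^M\sin\theta\sum_{j=1}^M\frac1{\Delta'(\lambda_j)} .\label{cpr}
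\end{equation}
It is odd and $2\pi$ periodic. For every barrier it obeys
\begin{equation}
0<\mathcal J(\theta)\leq(1-\nu)M\theta\qquad(0<\theta<\pi).\label{bound}
\end{equation}

The upper bound is of Bloch's type \cite{Bohm}. It holds because $\mathcal E-(1-\nu)M\theta^2/4$ is even and concave. For the lower bound, choose $\lambda_*\in(\lambda_M,\lambda_{M+1})$. The residue theorem and the product formula for $\Delta_\theta$ give
\begin{equation}
\sum_{j=1}^M\frac1{\Delta'(\lambda_j)}=\frac1{\Delta_\theta(\lambda_*)}\int\frac{dy}{2\pi}\prod_{j=1}^\infty\Big(1-\frac{iy}{\lambda_j-\lambda_*}\Big)^{-1}.
\end{equation}
The product is the characteristic function of a sum of independent exponential variables, of which $M$ are negative and the rest positive (a P\'olya frequency function \cite{Schoenberg}). The integral is the density of this sum at zero and is strictly positive. Finally, $\Delta_\theta(\lambda_*)$ has the sign $(-1)^M$, since $\Delta\to+\infty$ as $\lambda\to-\infty$. This proves Eq.~(\ref{bound}).

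The limiting energy thus has a unique minimum per period, at $\Phi=\varphi_0$. The unbiased ring carries the current $-\mathcal J(\varphi_0)/L^2$, which is nonzero for all $\varphi_0\notin\pi\mathbb Z$ and reverses at each multiple of $\pi$. The upper bound is attained when $W=0$, that is, for
\begin{equation}
U(x)=\frac{\nu}{2(1-\nu)}\frac{V(x)^2}{k^2}.\label{opt}
\end{equation}
This choice gives the largest possible spontaneous current, $J\simeq-(1-\nu)N\varphi_0/2L^2$ for $|\varphi_0|<\pi$.

For a weak barrier, neither low density nor small $\Omega$ is needed. Write $S_N=\sum_i\sigma_z^i$.

\textbf{Theorem 2.} \textit{Take a ring with any $L$, $g>0$, and $\Omega\neq0$, and with $U=0$. Suppose that at $V=\Phi=0$ the ground state $\Psi_0$, of energy $E_0$, is nondegenerate. Then}
\begin{equation}
\nu_N=\frac{2k^2}{N}\langle S_N\Psi_0,(H-E_0)^{-1}S_N\Psi_0\rangle
\end{equation}
\textit{is strictly positive, and up to third-order terms in $(\Phi,V)$,}
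\begin{equation}
J=\frac{N}{L^2}\Big[\frac{1-\nu_N}{2}\Phi-\frac{\nu_N}{k}\int V\,dx\Big].\label{lin}
\end{equation}
\textit{Equation (\ref{lin}) also holds in 2D and 3D channels periodic in $x$, with any transverse confinement and any spin-independent pair potential.}

\textit{Proof.} The total momentum $\mathcal P=\sum_ip_i$ is conserved at $V=0$ and odd under $\mathcal T$, so $\mathcal P\Psi_0=0$. With $a=\Phi/2L$, the perturbation is $a(\mathcal P+kS_N)+Na^2/2+\sum_iV(x_i)\sigma_z^i$. Since $(H-E_0)^{-1}S_N\Psi_0$ has zero momentum, only the mean $\bar V$ of $V$ enters the mixed second-order term. The second-order energy is therefore
\[
\tfrac12Na^2-\frac{N\nu_N}{2k^2}(ka+\bar V)^2
\]
plus a term independent of $a$. Odd orders vanish by $\mathcal T$. Differentiation gives Eq.~(\ref{lin}), and no step used the dimension.

Suppose now that $\nu_N=0$, so that $S_N\Psi_0=0$. Then $[H,S_N]\Psi_0=0$ gives $\sum_i\sigma_y^i\Psi_0=0$, and $\Psi_0$ is a singlet. The spin-one part of the Schr\"odinger equation reads $\sum_ip_i\sigma_z^i\Psi_0=0$. Together with $\mathcal P\Psi_0=0$, this makes $\Psi_0$ invariant under translation of the $\uparrow$ atoms alone. The translated Schr\"odinger equation has its $\delta$ terms on different hyperplanes, so $\Psi_0$ must vanish at every $\uparrow\downarrow$ contact. Every configuration can be translated to such a contact, so $\Psi_0=0$, a contradiction. $\square$

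For $\nu_N\neq1$, the zero of Eq.~(\ref{lin}) is again given by Eq.~(\ref{phi0}), with $\nu_N$ in place of $\nu$. The coefficient of $\Phi$ identifies $\nu_N$ as the zero-temperature normal fraction, whose link to the spin response was found for bosons in Ref.~\cite{Zhang}. In both regimes, then, the phase per unit barrier area is set by the ratio of normal to superfluid density.

\emph{Stability of the pair gas}: We now prove Theorem 1. The difficulty is that the kinetic energy of the pairs is only of order $L^{-2}$, whereas $\Omega$ is fixed. Any bound state of several pairs induced by $\Omega$ would invalidate Eq.~(\ref{heff}). Three lemmas exclude this.

We omit $U$ until the last step and write $Q(\Psi)=\langle\Psi,(H-Me)\Psi\rangle$. Brackets $\langle\cdot\rangle$ denote unnormalized expectation values. The positive constants $c,C$ are uniform in small $\Omega$ and large $L$, and $L=\infty$ stands for the line with $V=0$. Let $D$ be the length of the shortest interval containing three atoms, and put $w=1/(1+D^2)$.

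For a partition of unity $\sum_l\chi_l^2=1$ we use the localization formula \cite{Cycon}
\begin{equation}
Q(\Psi)=\sum_lQ(\chi_l\Psi)-\tfrac12\Big\langle\sum_l|\nabla\chi_l|^2\Big\rangle ,
\end{equation}
and call its last term the error. A logarithmic cutoff in a variable $Y$ between $Y_1$ and $Y_2$ is a partition $(\cos\vartheta,\sin\vartheta)$ with $\vartheta$ linear in $\ln Y$ on that range. Its error is supported there and is at most $C\langle|\nabla\ln Y|^2\rangle/\ln^2(Y_2/Y_1)$.

\textbf{Lemma 1.} \textit{For small $\Omega$ and large $L$,}
\begin{equation}
H_{\rm pair}-e+C_0/L^2\geq c\,(K^2+\bar P).\label{pair}
\end{equation}

\textit{Proof.} Take first $\Omega=V=0$. Then $H_{\rm pair}-e$ is at least $K^2/4+\kappa^2\bar P$ for $S=0$, and at least $(K/2\pm k)^2+\kappa^2$ for $S=\pm2$. Switching on $\Omega$ changes $h$, $e$, and $P$ by $O(\Omega)$, and $\|B\|=O(1/L)$. The $\bar P\bar P$ block thus stays above $c(1+K^2)$. By Eq.~(\ref{sym}), the $PP$ block is $K^2/4$. The off-diagonal block is $O(\Omega)K+O(1/L)$, because $\|S\beta\|=O(\Omega)$. The Cauchy--Schwarz inequality completes the proof. $\square$

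Put $Q_+(\Psi)=Q(\Psi)+MC_0\|\Psi\|^2/L^2$. We next sort the atoms into pairs. Let $\vartheta_{ij}$ be a smooth function of $|x_i-x_j|/D$ that equals $0$ below $1/8$ and $\pi/2$ above $1/4$. For each graph $\Gamma$ on the atoms, define
\[
\chi_\Gamma=\prod_{ij\in\Gamma}\cos\vartheta_{ij}\prod_{ij\notin\Gamma}\sin\vartheta_{ij}.
\]
These functions form a partition of unity. Two edges with a common vertex would put three atoms within $D/2$, so only matchings $\Gamma$ occur.

\textbf{Lemma 2.} \textit{There are $c_1>0$ and $R_1\geq1$ such that every $\Psi$ supported in $D\geq R\geq R_1$ satisfies $Q_+(\Psi)\geq c_1\langle w\rangle$ and}
\begin{align}
Q_+(\Psi)\geq{}&(1-\delta_R)\sum_{\Gamma\ \rm complete}Q_+(\chi_\Gamma\Psi)\nonumber\\
&+c_1\sum_{\Gamma\ \rm incomplete}\|\chi_\Gamma\Psi\|^2,\label{sep}
\end{align}
\textit{where $\delta_R\to0$ as $R\to\infty$.}

\textit{Proof.} On the support of $\chi_\Gamma$ only matched atoms interact. An unmatched atom has energy at least $-\Omega-C/L$, while $e/2\simeq-\kappa^2/2$. An incomplete matching therefore has $Q_+\geq\frac12\kappa^2\|\chi_\Gamma\Psi\|^2$, which absorbs its share $C/R^2$ of the error.

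For a complete matching, extend $F=\chi_\Gamma\Psi$ by zero to all values of the pair coordinates $(X_a,r_a)$. Lemma 1 gives
\begin{equation}
Q_+(F)\geq c\sum_a\big(\|K_aF\|^2+\|\bar P_aF\|^2\big).\label{coer}
\end{equation}
Let $d=\min_{a\neq b}|X_a-X_b|$. Since $|r_a|\leq D/4$, we have $3D/4\leq d\leq5D/4$ on the support of $F$. In particular $F$ vanishes at $X_a=X_b$. Hardy's inequality $\int|f'|^2\geq\frac14\int|f|^2/x^2$, valid for $f(0)=0$, then gives $Q_+(F)\geq c\langle d^{-2}\rangle$.

The share of the error carried by $F$ is at most $C\sum_a\langle d^{-2}\mathbf 1(|r_a|>d/10)\rangle$. At fixed centers,
\[
\|\mathbf 1(|r_a|>\ell)F\|^2\leq2\|\bar P_aF\|^2+2\|F\|^2\int_{|r|>\ell}|\beta|^2 .
\]
As $d\geq3R/4$, this share is at most $\delta_RQ_+(F)$. Both claims follow. $\square$

\textbf{Lemma 3.} \textit{On the line with $V=0$, there are $\Omega_*,c_2>0$ such that $Q(\Psi)\geq c_2\langle w\rangle$ for all $\Psi$ and all $|\Omega|<\Omega_*$.}

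\textit{Proof.} Steps (a)--(c) concern $\Omega=0$, where $k$ is removed by the transformation $\exp(-ik\sum_ix_i\sigma_z^i)$. For $n$ atoms let $Q_n=\langle H+n\kappa^2/2\rangle$, with $w=0$ if $n\leq2$. By spin rotation symmetry we may take $n_\uparrow-n_\downarrow=0$ or $1$. A state is then a function of ordered $\uparrow$ positions $x_1<x_2<\cdots$ and ordered $\downarrow$ positions $y_1<y_2<\cdots$. It vanishes on the walls of this chamber.

(a) \textit{A positive solution.} Start from $\Theta=1$ for no atom or one atom, and add one atom of each spin at a time through
\begin{gather}
\Theta(x,y)=\int d\xi\,d\eta\;Z\;\Theta_{\rm old}(\xi,\eta),\label{rec}\\
Z=\exp\Big[-\kappa\sum_{a<b}q_aq_b|t_a-t_b|\Big].\nonumber
\end{gather}
The integral runs over $x_j<\xi_j<x_{j+1}$ and $y_j<\eta_j<y_{j+1}$. The points $t_a$ comprise all $x,y$, with charge $q_a=1$, and all $\xi,\eta$, with charge $q_a=-1$. The total charge is $2$. The kernel is McGuire's bound state \cite{McGuire} with signed charges. The recursion is suggested by the interlacing formulas for nonintersecting polymers \cite{OW,BLD}.

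We have $\partial_a\ln Z=-\kappa q_aY_a$ with $Y_a=\sum_{b\neq a}q_b\,{\rm sgn}(t_a-t_b)$. The sum of $(Y_a+q_a)^3-(Y_a-q_a)^3$ over $a$ telescopes to $16$, which gives $\sum_aq_aY_a^2=2$. Hence
\[
-\tfrac12\sum_aq_a\partial_a^2Z=\Big[-\kappa^2+\kappa\sum_{a<b}(q_a+q_b)\delta(t_a-t_b)\Big]Z .
\]
Inside the chambers this says $H_{xy}Z=(H_{\xi\eta}-\kappa^2)Z$.

The identity survives multiplication by the step functions that define the integration region. On a face such as $\xi_j=x_j$, the step function adds a term proportional to $\delta(\xi_j-x_j)(\partial_{x_j}+\partial_{\xi_j})Z$. This term vanishes, because the two opposite charges cancel and $Z$ does not depend on their common position. Two faces that share a variable do not meet inside the chambers.

Smearing the kernel with a test function of $(x,y)$ gives a compactly supported Lipschitz function of $(\xi,\eta)$ that vanishes on the walls. We may therefore integrate by parts against $\Theta_{\rm old}$. By induction, $\Theta$ is locally Lipschitz, positive inside the chamber, zero on the walls, and a weak solution of $H\Theta=-n_\downarrow\kappa^2\Theta$. For $\Psi$ compactly supported in the chamber it follows that
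\begin{equation}
\langle H+n_\downarrow\kappa^2\rangle=\tfrac12\int\Theta^2|\nabla(\Psi/\Theta)|^2 .\label{gsr}
\end{equation}
Thus $Q_n\geq0$ for even $n$, and $Q_n\geq\frac12\kappa^2\|\Psi\|^2$ for odd $n$.

(b) \textit{Reduction to bounded clusters.} We prove $Q_n\geq c\langle w\rangle$ by induction on $n$. By (a), only even $n\geq4$ needs an argument. Let $\rho$ be the diameter of the configuration. We first show that, for some $R$,
\begin{equation}
Q_n\geq c\langle w\rangle-C\langle\mathbf 1(\rho\leq R)\rangle .\label{out}
\end{equation}
A cutoff between $\rho=R/2$ and $\rho=R$, together with $Q_n\geq0$, reduces this to $Q_n\geq c\langle w\rangle$ for states supported in $\rho\geq R/2$. For such states, use a logarithmic cutoff in $D/\rho$ between $\epsilon_1$ and $\epsilon_2$. Lemma 2 applies to the part with $D\geq\epsilon_1\rho$, provided $\epsilon_1R/2\geq R_1$.

Partition the part with $D\leq\epsilon_2\rho$ according to the location of a gap longer than $\rho/2n$. The error is at most $C\langle\rho^{-2}\rangle\leq C(\epsilon_2^2+4R^{-2})\langle w\rangle$. In each piece the form is $Q_i+Q_{n-i}$. For $\epsilon_2<1/2n$ the closest triple lies within one of the two groups, so the induction hypothesis gives $c\langle w\rangle$. Choosing $\epsilon_2$ small, then $\epsilon_1/\epsilon_2$ small, and then $R$ large makes the errors in $\rho\geq R/2$ a small multiple of $\langle w\rangle$. This proves Eq.~(\ref{out}).

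(c) \textit{Absence of a zero-energy resonance.} We use the ground state alternative of Ref.~\cite{Pinchover} in an elementary form. Remove the center of mass, and suppose that there are states $\Psi_j$ with $\langle w\rangle=1$ and $Q_n\to0$. They are locally bounded in $L^2$. By the localization formula and $Q_n\geq0$, they are also locally bounded in the Sobolev space $H^1$. A subsequence thus converges locally in $L^2$, and the limit is nonzero by Eq.~(\ref{out}). By Eq.~(\ref{gsr}) the limit is a multiple of $\Theta$, so Fatou's lemma gives $\int w\Theta^2<\infty$.

This is impossible. Let $n=2\mu$, and consider configurations with $|x_a-y_a|<1$ and with consecutive pairs separated by distances of order $\ell\gg1$. In Eq.~(\ref{rec}), restrict $\xi_j$ to the middle third of its interval and take $|\eta_j-\xi_j|<1$. The exponent of $Z$ equals $-\kappa\int q(t)[2-q(t)]dt$, where $q(t)$ is the total charge to the left of $t$. Between the pairs $q(t)$ is $0$ or $2$, so $Z\geq e^{-\kappa(2\mu-1)}$. By induction, $\Theta\geq c\,\ell^{\mu(\mu-1)/2}$. These configurations fill a volume of order $\ell^{\mu-1}$, so
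\[
\int w\Theta^2\geq c\,\ell^{\mu(\mu-1)+\mu-3}.
\]
For $\mu\geq2$ this diverges as $\ell\to\infty$. Hence $Q_N\geq c_0\langle w\rangle$ with some $c_0>0$.

(d) \textit{Nonzero $\Omega$.} Use a logarithmic cutoff in $D$ between $R_1$ and $R_2$, with $R_2$ so large that the error is below $\frac14\min(c_0,c_1)\langle w\rangle$. Lemma 2 applies to the outer part. On the inner part, $\Omega$ changes $Q$ by at most $2N|\Omega|(1+R_2^2)\langle w\rangle$. This is below $\frac12c_0\langle w\rangle$ for small $|\Omega|$. $\square$

\emph{Derivation of the junction Hamiltonian}: We return to finite $L$. Split any $\Psi$ with a logarithmic cutoff $(\chi_{\rm in},\chi_{\rm out})$ in $D$ between $L^{1/8}$ and $L^{1/4}$. The error is at most $C\langle w\rangle/\ln^2L$.

On the ring, one of $N+1$ equal arcs is always free of atoms. A partition with error $O(L^{-2})$ therefore splits $\chi_{\rm in}\Psi$ into pieces that vanish whenever an atom is in the middle third of a given arc. Each piece can be unrolled onto the line, where $\Phi$ is gauged away and $D$ is unchanged. The barrier contributes $O(1/L)$, while $w\geq\frac12L^{-1/2}$ on these pieces. In either trap, Lemma 3 thus gives $Q(\chi_{\rm in}\Psi)\geq\frac12c_2\langle w\rangle$ for large $L$.

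Lemma 2 applies to $\chi_{\rm out}\Psi$, and the two bounds absorb the error. All complete matchings contribute equally. Fixing one of them, $\Gamma$, we obtain
\begin{gather}
Q_+(\Psi)\geq[1-o(1)]\,Q_+(F)+cL^{-1/2}\big(\|\Psi\|^2-\|F\|^2\big),\nonumber\\
F=\sqrt{(N-1)!!}\;\chi_\Gamma\chi_{\rm out}\Psi .\label{red}
\end{gather}

Now let $\Psi$ be normalized, with total energy at most $Me+C/L^2$. Then $\|F\|\to1$. In the variables $s_a=X_a/L$, with $\mathcal K_a=-i\partial_{s_a}+\Phi$, Eq.~(\ref{coer}) gives
\begin{equation}
\|\mathcal K_aF\|+L\|\bar P_aF\|\leq C .\label{apriori}
\end{equation}
The projection of $F$ on $\beta^{\otimes M}$ is therefore bounded in $H^1$, and in the harmonic trap it is confined by $u$. Along a subsequence it converges, weakly in $H^1$ and strongly in $L^2$, to a normalized function $\psi$, and $F\to\psi\beta^{\otimes M}$. The function $\psi$ is symmetric, since exchanging two pairs is an even permutation. It vanishes at $s_a=s_b$, since $F$ does.

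On functions of the pair coordinates, $L^2Q$ is the form of the operator
\begin{equation}
\sum_a\Big[\tfrac14\mathcal K_a^2+L\big(\tfrac12k\mathcal K_aS_a+b_a\big)+L^2(h_a-e)\Big].\label{op}
\end{equation}
Here $b_a=LB_a$ is bounded and converges strongly to $v(s_a)S_a$. Take a smooth compactly supported $f(s_1,\dots,s_M)$ and a smooth approximation $\tilde v$ of $v$. Define
\begin{gather}
G=f\beta^{\otimes M}-\frac1L\sum_af_a\,(h_a-e)^{-1}S_a\beta^{\otimes M},\\
f_a=\big[\tfrac12k\mathcal K_a+\tilde v(s_a)\big]f.\nonumber
\end{gather}

We apply the operator (\ref{op}) to $G$ and take the scalar product with $F$. There is no term of order $L^2$. The term of order $L$ is $L\sum_a[b_a-\tilde v(s_a)S_a]f\beta^{\otimes M}$. By Eq.~(\ref{sym}) its $a$th summand lies in the range of $\bar P_a$, so by Eq.~(\ref{apriori}) it contributes $O(\|v-\tilde v\|_2)+o(1)$. In the terms of order one we may replace $F$ by $\psi\beta^{\otimes M}$. Cross terms between different pairs then vanish by orthogonality, and the others are evaluated with Eq.~(\ref{nu}). The result is
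\begin{equation}
L^2Q(G,F)=\mathfrak q(f,\psi)+O(\|v-\tilde v\|_2)+o(1),\label{lim}
\end{equation}
where $Q(\cdot,\cdot)$ is the sesquilinear form of $Q$, and $\mathfrak q$ is the form of
\begin{equation}
\sum_a\Big\{\tfrac14\mathcal K_a^2-\frac{\nu}{k^2}\big[\tfrac12k\mathcal K_a+v(s_a)\big]^2\Big\}.\label{q}
\end{equation}
The function $G$ itself obeys Eq.~(\ref{apriori}), so Eq.~(\ref{lim}) also holds with $(F,\psi)$ replaced by $(G,f)$.

For the lower bound, Lemma 1 shows that $Q_+\geq0$ on all functions of the pair coordinates. Hence
\[
Q_+(F)\geq2\,{\rm Re}\,Q_+(G,F)-Q_+(G).
\]
We let $L\to\infty$, then $\tilde v\to v$, and then $f\to\psi$ in $H^1$. With Eq.~(\ref{red}) this gives $\liminf L^2Q(\Psi)\geq\mathfrak q(\psi,\psi)$. By strong convergence, or by Fatou's lemma in the harmonic trap, $U$ adds at least $2\sum_a\langle\psi,u(s_a)\psi\rangle$.

For the upper bound, take $f$ symmetric and zero near all the planes $s_a=s_b$. Such functions are dense in the form domain of the impenetrable gas. Cut $G$ off smoothly between $|r_a|=\epsilon L/2$ and $\epsilon L$. By the localization formula and $Q_+\geq0$, this raises $L^2Q$ by at most $C\epsilon^{-2}$ times the weight of $G$ in the cut region, which tends to zero. For small $\epsilon$ the different matchings have disjoint supports, and different pairs do not interact. Antisymmetrization therefore gives an $N$-atom state whose scaled energy tends to $\mathfrak q(f,f)+2\sum_a\langle f,u(s_a)f\rangle$, up to $O(\|v-\tilde v\|_2)$.

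The upper bound applies to any $j$-dimensional space of functions $f$. The lower bound applies to every combination of the lowest $j$ eigenstates of $H$, and their limits $\psi$ remain orthonormal. The min-max principle then gives convergence of all eigenvalues, and identifies the limits $\psi$ as eigenfunctions. Completing the square in Eq.~(\ref{q}) and adding $2u$ yields Eq.~(\ref{heff}). This proves Theorem 1. $\square$

\emph{Experimental realization and observation}: The setup is that of Ref.~\cite{JXZ}, with Raman beams along a tube or ring and a focused spin-dependent beam as the barrier. Theorem 1 describes a gas whose pairs are much smaller than their spacing, at temperatures below the level spacing. Equation (\ref{phi0}) can be tested with no fitting parameter. The pairs have mass $2m/(1-\nu)$, so without the barrier their dipole frequency is $\sqrt{1-\nu}$ times the trap frequency, which measures $\nu$. For a flat-top barrier, the optimal potential (\ref{opt}) has the same profile as $V$ and only requires the right ratio of scalar to vector light shift. In the regime of Theorem 2, $\langle\mathcal P\rangle$ vanishes to first order, so the spontaneous current equals $\hbar k(N_\uparrow-N_\downarrow)/mL$ to that order. It can be read off by counting the two spin populations.

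\emph{Summary}: We have proved that a magnetic barrier in a dilute spin-orbit coupled Fermi gas forms a JJ whose phase is linear in the barrier area and covers the whole circle, with all quantum fluctuations included. We have also obtained the current-phase relation, the sign of the spontaneous current, and its sharp maximum. Two limitations remain. Theorem 1 holds at fixed $N$, and its threshold $\Omega_*$ comes from a compactness argument, so we have no numerical value for it. Theorem 2 holds at any density, but only to first order in the barrier. Large phases at intermediate density, the regime simulated in Ref.~\cite{JXZ}, remain to be treated beyond mean-field theory.

\end{document}
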